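\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\WW}{{\mathbf W}}
\newcommand{\Hol}{\operatorname{Hol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise regularity of Zagier's function]{Pointwise regularity of Zagier's function of the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Kashaev invariant of the figure-eight knot and $h(x)=\log(J(x)/J(1/x))$. We compute the H\"older exponent of $h$, extended to the irrationals, at every irrational point. Against what Zagier's experiments suggested, $h$ has Taylor expansions of all orders almost everywhere. It fails to be differentiable on a residual set, which contains the golden ratio.
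\end{abstract}

\maketitle

\section{Introduction}

The Kashaev invariant of the figure-eight knot is the most puzzling example in Zagier's article on quantum modular forms \cite{Za}. At a reduced fraction $x=p/q$ it is given by
$$
J(x):=\sum_{N=0}^{q-1}P_N(x)^2,\qquad P_N(x):=\prod_{k=1}^N|2\sin \pi kx|,
$$
where $P_N$ is the {\it Sudler product}. Since $J$ is even and $1$-periodic, its behavior under the modular group is governed by {\it Zagier's function}
$$
h(x):=\log\frac{J(x)}{J(1/x)},\qquad x\in\Q,\ x>0 .
$$
Numerical experiments led Zagier to the following picture (see also \cite[Sect. 2]{Bo}). The function $h$ jumps at every rational, it is smooth when a rational is approached from one side, and it is ``continuous but in general not differentiable at irrational values of $x$''. The subject of this paper is the question of differentiability.

We first fix the terminology. For irrational $\alpha>0$, let $h(\alpha)$ be the limit of $h(x)$ as $x\to\alpha$ in $\Q$ (its existence is discussed below). The {\it H\"older exponent} $\Hol(\alpha)$ is the supremum of all $s\ge0$ for which there is a polynomial $T$ with
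\begin{equation}\label{def-hol}
h(x)=T(x)+O(|x-\alpha|^s)\qquad (x\to\alpha).
\end{equation}
Thus $h$ is differentiable at $\alpha$ if $\Hol(\alpha)>1$, and is not if $\Hol(\alpha)<1$. The equality $\Hol(\alpha)=\infty$ means that $h$ has Taylor expansions of all orders at $\alpha$. We write $\Hol^\ast(\alpha)$ for the exponent obtained when \eqref{def-hol} is required for irrational $x$ only. It ignores the values taken by $h$ at the jumps.

Write $V:=-2\int_0^{1/6}\log(2\sin\pi t)\,dt=0.323\ldots$, so that $2\pi V$ is the volume of the knot complement. Zagier's modularity conjecture for this knot was proved by Bettin and Drappeau \cite{BD} and by Garoufalidis and Zagier \cite{GZ}. It describes $h$ along certain special sequences tending to a rational.

Aistleitner and Borda \cite{AB2} proved that the limit $h(\alpha)$ exists if $\alpha$ has unbounded partial quotients. (For the other irrationals it will appear in passing, in Lemma \ref{extension}.) They also proved $h(x)=V/x+O(1+|\log x|)$ on $(0,1)$, and conjectured that $h(x)-V/x+\frac32\log x$ is bounded there. They left open the existence of one-sided limits at rationals, and the sign and size of the jumps. In \cite{AB1} they showed that $J$ has an exponential growth rate along the convergents of a quadratic irrational, without computing this rate in any example. As far as we know, the differentiability of $h$ has not been decided at a single irrational point.

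For a reduced fraction $p/q$, and for an irrational $\alpha$ with convergents $p_n/q_n$, define
$$
\Delta(p/q):=\frac{q^3}{J(p/q)^2},\qquad
H(\alpha):=\liminf_{n\to\infty}\frac{-\log\Delta(p_n/q_n)}{\log (q_nq_{n+1})}\in[0,\infty].
$$
Put $\varphi:=(1+\sqrt5)/2$ and $\Lambda:=\varphi\,(1+\sqrt{1+4\varphi})/2=3.0204\ldots$. We prove the following.

\begin{thm}\label{main}
(i) For every irrational $\alpha>0$,
$$
\Hol^\ast(\alpha)=H(\alpha)\quad\text{ and }\quad H(\alpha)/2\le \Hol(\alpha)\le H(\alpha).
$$

(ii) For every $s<\infty$, the set $\{\alpha:\Hol(\alpha)\le s\}$ has Hausdorff dimension less than $1$. In particular, $h$ is differentiable, and has Taylor expansions of all orders, at Lebesgue almost every point.

(iii) The set of irrationals at which $h$ is not differentiable is residual, and its Hausdorff dimension lies strictly between $0$ and $1$. It contains $1/\varphi$, where
$$
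h(1/\varphi)=\log\Lambda,\qquad \Hol^\ast(1/\varphi)=\frac{\log\Lambda}{\log\varphi}-\frac32=0.797\ldots .
$$
\end{thm}

The quantity $\Delta$ is the size of the jumps. This is part of our second result.

\begin{thm}\label{rational}
(i) On each side of a rational $r>0$, the function $h(x)$ has an asymptotic expansion to all orders in powers of $x-r$. The one-sided limits satisfy $h(r-)>h(r+)$. If $a$ is the largest partial quotient of $r$, then
$$
\log\big(h(r-)-h(r+)\big)=\log\Delta(r)+O(\log(2+a)),
$$
uniformly for $r$ in compact subsets of $(0,\infty)$.

(ii) As $x\to0+$, we have $h(x)=V/x-\frac32\log x-\frac14\log3+O(x)$.
\end{thm}

\begin{remark}
{\rm
(i) Zagier's prediction that $h$ is in general not differentiable is therefore false in the sense of measure and true in the sense of category.

(ii) Theorem \ref{rational} confirms his picture at the rationals. It also settles the conjecture and the questions of \cite{AB2} recalled above. The proof of Theorem \ref{main} (iii) shows that the growth rate of \cite{AB1} at the golden ratio, known numerically to be about $1.1$, equals $\log\Lambda=1.1054\ldots$.

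(iii) Theorem \ref{main} (i) does not decide differentiability when $1\le H(\alpha)\le2$. For the restriction of $h$ to the irrationals, only the borderline case $H(\alpha)=1$ is left.
}
\end{remark}

Here is an outline of the proof. Its starting point is the notion of {\it Gibbs-like measure}, which Qu \cite{Q} introduced to study the density of states of Sturm Hamiltonians. His symbolic space is built from a continued fraction and carries no shift. He showed that a potential with bounded variation and bounded covariation still has almost multiplicative partition functions, and hence a measure of Gibbs type.

We view $J$ as such a partition function. The words are the integers $N$, written in the Ostrowski system, and the potential is $2\log P_N$. Our alphabets are unbounded, so the theorem of \cite{Q} cannot be quoted, but its scheme survives. It gives
$$
J([0;a_1,\cdots,a_n+t])\approx J(p_n/q_n)\,J(t)
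$$
up to a power of $\max a_j$.

Next, the mass and one moment of the underlying measure are transformed under $x\mapsto1/x$ by an analytic matrix. Over $n$ steps of the continued fraction algorithm, the determinant has size $q_n^3$. By the Gibbs-like property, the mass grows like $J(p_n/q_n)\ge q_n^2$. Hence the projective action contracts by the factor $\Delta(p_n/q_n)\le 1/q_n$. It follows that $h$ is analytic on the scale $q_n^{-2}$ up to an error of about $\Delta(p_n/q_n)$. The positivity of a certain integral shows that this error really occurs, as the jump at $p_n/q_n$.

The matrix is a real form of the cocycle of Garoufalidis and Zagier \cite{GZ}. Its entries are state integrals of the kind found in \cite{AK,GK,GGMW}. We prove all the properties of it that we use.

Throughout, $C$ and $c$ are positive constants which may change from line to line. We write $a\sim b$ if $C^{-1}\le a/b\le C$. When a parameter $A\ge3$ has been fixed, we write $a\approx b$ if $A^{-C}\le a/b\le A^C$. In both notations $C$ is absolute. We also put
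$$
f(z):=4\sin^2\pi z,\qquad g_1(z):=1,\qquad g_2(z):=\sin2\pi z .
$$

Sect. \ref{sec-measure} introduces the measure and its renormalization. Sect. \ref{sec-gibbs} proves the Gibbs-like property, and Sect. \ref{sec-cocycle} studies the matrix. The two theorems are proved in Sect. \ref{sec-proof}.

\section{Sudler measure and its renormalization}\label{sec-measure}

\subsection{Facts on the double sine function}

For $x>0$ let $S=S_x$ be the double sine function with periods $1$ and $x$. Formulas \eqref{S-eq}--\eqref{S-asym} below are classical, see \cite{KK} and \cite[Appendix A]{KLS}. The function $S$ is meromorphic, positive on $(0,1+x)$, and satisfies
\begin{gather}
S(z+x)=\frac{S(z)}{2\sin\pi z},\quad S(z+1)=\frac{S(z)}{2\sin(\pi z/x)},\quad S(z)S(1+x-z)=1,\label{S-eq}\\
S_{1/x}(z/x)=S_x(z),\qquad S(1)=x^{1/2},\qquad S(x)=x^{-1/2}.\label{S-val}
\end{gather}
Let $\ell(\zeta):=\log S(\frac{1+x}2+\zeta)$, on the plane slit along the real half-lines $|\zeta|\ge\frac{1+x}{2}$. Let $\omega$ run over the numbers $k+\frac12+(l+\frac12)x$ with integers $k,l\ge0$, counted with multiplicity. Barnes' product formula reads
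\begin{equation}\label{S-prod}
\ell(\zeta)=-\kappa\zeta+\sum_\omega E(\zeta/\omega),\qquad E(w):=\log\frac{1+w}{1-w}-2w,
\end{equation}
with a constant $\kappa=\kappa(x)$. For real $|\zeta|<\frac{1+x}2$,
\begin{equation}\label{S-int}
\ell(\zeta)=\int_0^\infty\Big(\frac{\sinh\zeta t}{2\sinh(t/2)\sinh(xt/2)}-\frac{2\zeta}{xt}\Big)\frac{dt}t .
\end{equation}
For fixed $x$, as $\zeta\to\infty$ in a closed subsector of the upper half-plane,
\begin{equation}\label{S-asym}
\ell(\zeta)=\frac{\pi i\zeta^2}{2x}+O(1).
\end{equation}

By \eqref{S-eq} we have $\ell(1/2)=-\frac12\log2$. Therefore
\begin{equation}\label{kappa}
\kappa=\log2+2\sum_\omega E\Big(\frac1{2\omega}\Big)>0,\qquad
\ell'(\zeta)=-\kappa+\sum_\omega\Big(\frac{2\omega}{\omega^2-\zeta^2}-\frac2\omega\Big).
\end{equation}

\begin{lem}\label{S-lip}
Let $X\ge1$. Then $(\log S_X)'\ge -C$ on $(0,1+X)$, and $|(\log S_X)'|\le C\log(2X)$ on $[1/2,3/2]$.
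\end{lem}

\begin{proof}
By \eqref{kappa}, $\kappa$ is bounded for $X\ge1$. Moreover $\psi:=(\log S_X)'+\kappa$ is non-negative and increases with the distance from $\frac{1+X}2$. So on $[1/2,3/2]$ we have, by \eqref{S-eq},
\[
0\le\psi\le\psi(1/2)\le4\int_{1/4}^{5/4}\psi=4\kappa-4\log\Big(2\sin\frac{\pi}{4X}\Big).\qedhere
\]
\end{proof}

\subsection{Sudler measure}

Let $x=p/q$ be a reduced fraction. The identity $P_{q-1}(x)=q$ gives
\begin{equation}\label{reflect}
P_N(x)P_{q-1-N}(x)=q\quad(0\le N<q)\qquad\text{ and }\qquad J(x)\ge q^2 .
\end{equation}
The {\it Sudler measure} is the probability measure on $\R/\Z$ given by
$$
\mu_x:=\frac1{J(x)}\sum_{N=0}^{q-1}P_N(x)^2\,\delta_{(N+1)x}.
$$
We attach to it the column vector
$$
v(x):=(1,m(x),\eta(x))^t,\qquad m(x):=\mu_x(g_2),\qquad \eta(x):=1/J(x).
$$
The function $v$ is $1$-periodic, $m$ is odd, $\eta$ is even, and $|m|,\eta\le1$.

Call a finitely supported measure $\mu$ on $\R/\Z$ {\it $(x,\eta)$-conformal} if, for every function $g$,
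\begin{equation}\label{conformal}
\mu(g)=\eta\, g(x)+\int g(t+x)f(t)\,d\mu(t).
\end{equation}
Since $P_q(x)=0$, the measure $\mu_x$ is $(x,\eta(x))$-conformal.

Regard $z\mapsto\mu\{z\}$ as a $1$-periodic function on $\R$. For $x>0$ and $\sigma\in(0,1)$, define the {\it renormalized} measure $R_x\mu$ by
\begin{equation}\label{def-R}
(R_x\mu)(g):=x\sum_{\sigma<z\le\sigma+x}S_x(z)^2\,g\Big(\frac{1-z}x\Big)\,\mu\{z\}.
\end{equation}
In all our applications it will not depend on $\sigma$. The next lemma is a form of the reciprocity law for the $q$-Pochhammer symbol, compare \cite{BD,GK}.

\begin{lem}\label{reciprocity}
Let $x>0$ be rational.

(i) If $N,M\ge0$ are integers and $z:=(N+1)x-M\in(0,1+x)$, then $P_M(1/x)^2=xS_x(z)^2P_N(x)^2$.

(ii) $R_x\mu_x=e^{-h(x)}\mu_{1/x}$.

(iii) $h$ is bounded on the rationals of any compact subset of $(0,\infty)$.
\end{lem}

\begin{proof}
(i) Iterating \eqref{S-eq} gives
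$$
S(z+\epsilon)^2\prod_{k=1}^Nf(kx+\epsilon)=S(x+\epsilon)^2\prod_{j=1}^Mf\Big(\frac{\epsilon-j}x\Big).
$$
Put $\epsilon=0$ and use \eqref{S-val}.

(ii) Let $x=p/q$. Each $z\in(\sigma,\sigma+x]\cap q^{-1}\Z$ is uniquely of the form $(N+1)x-M$ with $0\le N<q$. The map $z\mapsto M$ is a bijection onto $\{0,\cdots,p-1\}$. Since $(1-z)/x\equiv(M+1)/x$ modulo $1$, the assertion follows from (i).

(iii) Taking $\sigma=1/2$ in (ii), we get $e^{-h(x)}\le x\lceil x\rceil\max_{[1/2,1/2+x]}S_x^2$. Now use $h(1/x)=-h(x)$.
\end{proof}

\subsection{Behavior near zero}

\begin{prop}\label{zero}
There are real numbers $m_0=-\sqrt3/2,\,m_1,m_2,\cdots$ such that for every $d$, as $x\to0+$ in $\Q$,
\begin{gather*}
e^{h(x)}=3^{-1/4}x^{-3/2}e^{V/x}(1+O(x)),\\
m(x)=\sum_{k<d}m_kx^k+O(x^d),\qquad\eta(x)=O(x^d).
\end{gather*}
\end{prop}

\begin{proof}
Put $U(u,x):=x\log S_x(u+x/2)$ and let $g\in\{g_1,g_2\}$. Apply Lemma \ref{reciprocity} (ii) to $1/x$ with $\sigma=1/2$, and substitute $u=x(z-1/2)$. We find that $e^{h(x)}\mu_x(g)$ is a convex combination, over various $u_0$, of the sums
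\begin{equation}\label{riemann}
\frac1x\sum_{u\in(u_0+x\Z)\cap(0,1]}e^{2U(u,x)/x}\,g(x/2-u).
\end{equation}
We expand \eqref{riemann} uniformly in $u_0$. By \eqref{S-int},
$$
U(u,x)=\int_0^\infty\Big(\frac{\sinh((u-1/2)t)}{\sinh(t/2)}\cdot\frac{xt/2}{\sinh(xt/2)}-(2u-1)\Big)\frac{dt}{t^2}.
$$
So $U$ extends to a $C^\infty$ function on $(0,1)\times\R$, even in $x$. From \eqref{S-eq} and $U(1/2,x)=0$ we get $U(u,0)=-\int_0^u\log(2\sin\pi t)\,dt$. The function $2U(\cdot,0)$ attains its maximum $V$ only at $1/6$, where its second derivative is $-2\sqrt3\pi$.

By Lemma \ref{S-lip}, $U(u,x)\le U(\delta,x)+C\delta$ for $u\le\delta$, and $U(u,x)\le U(1,x)+C\delta\le C\delta$ for $u\ge1-\delta$. Taking $\delta$ small, we may therefore insert in \eqref{riemann} a smooth cutoff $\chi$, supported near $1/6$ and equal to $1$ in a neighborhood of $1/6$. The error is $O(e^{(V-c)/x})$.

Let $F(u):=\chi(u)e^{2U(u,x)/x}g(x/2-u)$. On the support of $\chi$,
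$$
2U(u,x)\le V-c(u-1/6)^2+Cx^2,\qquad |\partial_uU(u,x)|\le C(|u-1/6|+x).
$$
Hence $|F^{(d)}|\le C_d\,x^{-d/2}e^{V/x}$. By Poisson summation, for every $d\ge2$,
$$
x\sum_{u\in u_0+x\Z}F(u)=\int F+O(x^{d/2}e^{V/x}).
$$
Laplace's method applied to $\int F$ now gives, for every $d$,
$$
e^{h(x)}\mu_x(g)=x^{-3/2}e^{V/x}\Big(\sum_{k<d}c_k(g)x^k+O(x^d)\Big),\qquad c_0(g)=3^{-1/4}g(-1/6).
$$
This proves the assertions on $h$ and $m$. Finally $\eta(x)\le e^{-h(x)}$.
\end{proof}

Together with Lemma \ref{reciprocity} (iii), this yields
\begin{equation}\label{size-h}
e^{-h(X)}\sim b(X):=X^{3/2}e^{VX}\qquad(X\in\Q,\ X\ge1/4).
\end{equation}

\section{Gibbs-like property of Sudler measure}\label{sec-gibbs}

Fix $n\ge1$ and $a_1,\cdots,a_n\in\N$. Write
$$
r=p_n/q_n=[0;a_1,\cdots,a_n],\qquad A:=2+\max_{j\le n}a_j .
$$
Given a {\it tail} $t$, put $x_n:=t$, and define $X_j:=a_{j+1}+x_{j+1}$ and $x_j:=1/X_j$ for $j=n-1,\cdots,0$. Then
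\begin{equation}\label{x-t}
x(t):=x_0=\frac{p_n+tp_{n-1}}{q_n+tq_{n-1}},\qquad X_0\cdots X_{n-1}=q_n+tq_{n-1}.
\end{equation}

\begin{thm}\label{gibbs}
For every rational $t\in[-1/2,2]$, we have $J(x(t))\approx J(r)J(t)$.
\end{thm}

Following \cite{Q}, we derive this from bounded variation and bounded covariation. The first lemma is a variant of the transfer principle of \cite{AB1}. It rests on an estimate of Lubinsky \cite[Theorem 4.1]{Lu}, in the form quoted in \cite{AB1}: if the expansion of an irrational $x$ begins with $a_1,\cdots,a_n$, then
\begin{equation}\label{lubinsky}
\Big|\sum_{k=1}^N\cot\pi kx\Big|\le Cq_n\log A\qquad(0\le N<q_n).
\end{equation}

\begin{lem}[Bounded variation]\label{bv}
Let $t\in[0,1]$, $x=x(t)$ and $\theta:=1/(q_n+tq_{n-1})$. For $0\le N<q_n$ and $|\delta|\le\theta/2$,
$$
\prod_{k=1}^N|2\sin\pi(kx+\delta)|\approx P_N(r).
$$
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the distance to $\Z$. The best approximation property gives $\|kx\|\ge|q_{n-1}x-p_{n-1}|=\theta$ for $0<k<q_n$. This inequality and \eqref{lubinsky} hold for all $t\in[0,1]$, by continuity. In particular the points $kx$, $0\le k<q_n$, are $\theta$-separated modulo $1$. By Taylor's formula,
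$$
\sum_{k=1}^N\log\Big|\frac{\sin\pi(kx+\delta)}{\sin\pi kx}\Big|
=\pi\delta\sum_{k=1}^N\cot\pi kx+O\Big(\sum_{k=1}^N\frac{\theta^2}{\|kx\|^2}\Big)=O(\log A).
$$
Next, $(\log P_N)'(y)=\pi\sum_{k\le N} k\cot\pi ky$. For $y$ between $r$ and $x$ this is $O(q_n^2\log A)$, by \eqref{lubinsky} and partial summation. Since $|x-r|\le q_n^{-2}$, we get $P_N(x)\approx P_N(r)$.
\end{proof}

Let $t\in[0,1]$ be rational with denominator $Q$. For $0\le M\le Q$ put
$$
d(M):=Mq_n+\lfloor Mt+1/2\rfloor q_{n-1}.
$$
Then $d(0)=0$, the number $d(Q)=Q/\theta$ is the denominator of $x=x(t)$, and $d(M+1)-d(M)\in\{q_n,q_n+q_{n-1}\}$.

\begin{lem}[Bounded covariation]\label{bc}
For $0\le M<Q$ and $0\le N<q_n$,
$$
P_{d(M)+N}(x)\approx P_M(t)P_N(r)\approx P_{d(M+1)-q_n+N}(x).
$$
\end{lem}

\begin{proof}
For $0\le M\le Q$ define $d_n:=M$, $d_{n+1}:=\lfloor Mt+1/2\rfloor$ and $d_j:=a_{j+1}d_{j+1}+d_{j+2}$ for $j<n$. Then $d_0=d(M)$. The numbers $\epsilon_j:=d_jx_j-d_{j+1}$ satisfy $|\epsilon_n|\le1/2$ and $\epsilon_j=-x_j\epsilon_{j+1}$. Hence $|\epsilon_0|=\theta|\epsilon_n|$. Since $x_jx_{j+1}\le1/2$, we also have $\sum_j|\epsilon_j|\le C$.

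\medskip

\noindent{\bf Claim:} $P_{d(M)}(x)\approx P_M(t)$ for $0\le M<Q$, and $P_{d(M)-1}(x)\approx q_nP_{M-1}(t)$ for $1\le M\le Q$.

\noindent$\lhd$ Apply Lemma \ref{reciprocity} (i) to $x_j$ and $z=(d_j+1)x_j-d_{j+1}=x_j(1-\epsilon_{j+1})$. In view of \eqref{S-val},
$$
P_{d_{j+1}}(x_{j+1})=\frac{S_{X_j}(1-\epsilon_{j+1})}{S_{X_j}(1)}\,P_{d_j}(x_j).
$$
By Lemma \ref{S-lip}, the logarithm of the fraction is $O(|\epsilon_{j+1}|\log A)$. Multiplying over $j$ gives the first assertion.

For $1\le M<Q$, remove the last factors of $P_{d(M)}(x)$ and $P_M(t)$. They are $|2\sin\pi\epsilon_0|$ and $|2\sin\pi\epsilon_n|$, and their ratio is $\sim1/q_n$. This gives the second assertion. For $M=Q$ it holds because $P_{d(Q)-1}(x)=Q/\theta$ and $P_{Q-1}(t)=Q$.
\hfill$\rhd$

\medskip

We have $d(M)x\equiv\epsilon_0$ modulo $1$, with $|\epsilon_0|\le\theta/2$. So Lemma \ref{bv} gives $P_{d(M)+N}(x)\approx P_{d(M)}(x)P_N(r)$, and the first relation follows. Counting backwards from $d(M+1)$, it gives for $0\le k<q_n$
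$$
P_{d(M+1)-1-k}(x)\approx\frac{P_{d(M+1)-1}(x)}{P_k(r)}\approx\frac{q_nP_M(t)}{P_k(r)}.
$$
Take $k=q_n-1-N$ and use \eqref{reflect}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{gibbs}.}\
Let $t\in[0,1]$. Each block $[d(M),d(M+1))$ is covered by its first $q_n$ and its last $q_n$ elements. By Lemma \ref{bc}, its contribution to $J(x)$ is $\approx P_M(t)^2J(r)$. Now sum over $M$.

Let $t\in(1,2]$. Then $x(t)$ has the digits $a_1,\cdots,a_{n-1},a_n+1$ and the tail $t-1$. Two applications of the first case give $J(x(t))\approx J(x(1))J(t)\approx J(r)J(t)$.

Let $t\in[-1/2,0)$, and define $\tilde t\in(0,1]$ by $1+\tilde t=1/(1+t)$. Then $x(t)$ is obtained by attaching the tail $\tilde t$ to the other continued fraction expansion of $r$. Hence $J(x(t))\approx J(r)J(\tilde t)$. (For $r=1$ this is an identity.) By Lemma \ref{reciprocity} (iii), $J(\tilde t)=J(1/(1+t))\sim J(1+t)=J(t)$.
\hfill$\Box$

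\begin{remark}
{\rm
Let $t\in[0,1]$, and call $[N]:=\{(d(M)+N+1)x:0\le M<Q\}$ the cylinder of the word $N<q_n$. Lemma \ref{bc} and Theorem \ref{gibbs} say that $\mu_x([N])\approx P_N(r)^2/J(r)$, whatever the tail is. This is the defining property of a Gibbs-like measure in \cite{Q}, with a power of $A$ in place of the constant.
}
\end{remark}

The next lemma shows that powers of $A$ are harmless.

\begin{lem}\label{harmless}
$\Delta(r)\le J(r)^{-1/2}\le1/q_n$, and $a_1+\cdots+a_n\le C\log(2/\Delta(r))$.
\end{lem}

\begin{proof}
The first part follows from $J(r)\ge q_n^2$. For $t=0$, \eqref{size-h} gives
$$
J(r)=\prod_{j<n}e^{-h(X_j)}\ge c^ne^{V(a_1+\cdots+a_n)}.
$$
Since $n\le1+C\log q_n$, the second part follows from the first.
\end{proof}

\section{Structure of the renormalization matrix}\label{sec-cocycle}

\subsection{Definition of the matrix}

Let $\Gamma$ be the contour $\{1/2+\tau e^{\pm\pi i/4}:\tau\ge0\}$, oriented upwards. Put $k_1(z):=\sin2\pi z$, $k_2(z):=1$ and $k_3(z):=-\frac12\cot\pi z$. Let $W(x)$ be the $3\times3$ matrix with last row $(0,0,1)$ and
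$$
W_{jl}(x):=ix\int_\Gamma S_x(z+x)^2\,g_j\Big(\frac{1-z}x\Big)k_l(z)\,dz\qquad(j=1,2;\ l=1,2,3).
$$
For $x>0$ the integrand has Gaussian decay by \eqref{S-asym}, the entries are real, and the vertex of $\Gamma$ can be moved to any $\sigma\in(0,1)$. The plane $\{(\ast,\ast,0)^t\}$ is invariant. We denote the restriction of $W(x)$ to it by $W^\circ(x)$.

\begin{lem}\label{crude}
$W$ extends holomorphically to the sector $|\arg x|<1/20$. There $\|W(x)\|\le\exp(C|x|^3)$ for $|x|\ge1/4$.
\end{lem}

\begin{proof}
Define $S_x$ in the sector by \eqref{S-prod} and \eqref{kappa}. Every $\omega$ lies in the sector. Let $|x|\ge1/4$, so that $\kappa$ and $\sum|\omega|^{-3}$ are bounded. On $\Gamma$ we have $S_x(z+x)=e^{\ell(\zeta)}$ with $\zeta=x/2+\tau e^{\pm\pi i/4}$. The other factors of the integrand are $O(e^{C\tau})$.

We have $|\zeta-\omega|\ge1/3$ for every $\omega$. The $O(1+|\zeta|^2)$ terms of \eqref{S-prod} with $|\omega|\le2|\zeta|$ therefore have real part at most $C(1+|\zeta|)$. The others are $O(|\zeta/\omega|^3)$. Hence $\Re\ell(\zeta)\le C(1+|\zeta|)^3$.

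Now let $\tau\ge C_0|x|$, with $C_0$ large. Then every $w=\zeta/\omega$ has the form $se^{\pm i\vartheta}$ with $\pi/5\le\vartheta\le\pi/3$. In this range
$$
\frac{\partial}{\partial s}\Re E(w)=\frac{2s^2(\cos3\vartheta-s^2\cos\vartheta)}{|1-w^2|^2}\le-\frac{cs^2}{1+s^2}.
$$
So $\Re E(w)\le0$, and $\Re E(w)\le-c|w|$ if $|w|\ge1$. For any $\rho\ge C|x|$ there are at least $c\rho^2/|x|$ numbers $\omega$ with $|\omega|\le\rho$. Taking $\rho=|\zeta|$ we get
$$
\Re\ell(\zeta)\le C|\zeta|-c|\zeta|^2/|x|.
$$

The two estimates give the stated bound. With other constants they hold on every compact subset of the sector, so $W$ is holomorphic.
\end{proof}

\begin{prop}\label{cocycle}
Let $x>0$ be rational and let $\mu$ be $(x,\eta)$-conformal. Assume that $\sigma$ and $\sigma+x$ avoid the support of $\mu$. Then
$$
(R_x\mu)(g_j)=W_{j1}(x)\mu(g_1)+W_{j2}(x)\mu(g_2)+W_{j3}(x)\eta\qquad(j=1,2).
$$
In particular,
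\begin{equation}\label{Wv}
W(x)v(x)=e^{-h(x)}v(1/x).
\end{equation}
\end{prop}

\begin{proof}
Let $\CC(z):=\int\cot\pi(z-t)\,d\mu(t)$. From \eqref{conformal} and the identity
\begin{equation}\label{trig}
(f(z)-f(t))\cot\pi(z-t)=2\sin2\pi z+2\sin2\pi t
\end{equation}
we obtain
\begin{equation}\label{cauchy}
f(z)\CC(z)-\CC(z+x)=2\big(\mu(g_1)k_1(z)+\mu(g_2)k_2(z)+\eta k_3(z)\big).
\end{equation}
Move the vertex of $\Gamma$ to $\sigma$, and put $B(z):=xS(z)^2g_j(\frac{1-z}x)\CC(z)$. The residue theorem, applied between $\Gamma$ and $\Gamma+x$, gives
$$
\int_\Gamma(B(z+x)-B(z))\,dz=2i\,(R_x\mu)(g_j).
$$
By \eqref{S-eq}, the integrand is $-xS(z+x)^2g_j(\frac{1-z}x)$ times the left side of \eqref{cauchy}. This proves the formula, and \eqref{Wv} follows from Lemma \ref{reciprocity} (ii).
\end{proof}

\subsection{Determinant, sign and trace}

\begin{lem}\label{det}
$\det W^\circ(x)=-x^3$.
\end{lem}

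\begin{proof}
By continuity we may take $x=p/q>0$. Let $Z:=\{z\in\R:qz\in\frac16+\Z\}$. On $Z$ we have $\prod_{k<q}f(z+kx)=f(qz)=1$. So there is a positive $1$-periodic function $w$ on $Z$ with $w(z+x)=f(z)w(z)$. The function $\tilde w(z):=1/w(x-z)$ on $-Z$ satisfies the same equation. They define two $(x,0)$-conformal measures $\nu,\tilde\nu$, which we call a {\it dual pair} for $x$. Write $\langle\nu,\tilde\nu\rangle:=\nu(g_1)\tilde\nu(g_2)-\nu(g_2)\tilde\nu(g_1)$.

\medskip

\noindent{\bf Claim:} $\langle\nu,\tilde\nu\rangle=-\sqrt3\,q$.

\noindent$\lhd$ Apply \eqref{cauchy} to $\nu$. With sums over $z\in Z/\Z$,
\begin{align*}
-2\langle\nu,\tilde\nu\rangle
&=\lim_{\epsilon\to0}\sum_z\frac{f(z+\epsilon)\CC(z+\epsilon)-\CC(z+x+\epsilon)}{w(z+x)}\\
&=\lim_{\epsilon\to0}\sum_z\frac{\CC(z+\epsilon)}{w(z)}\Big(\frac{f(z+\epsilon)}{f(z)}-1\Big)
=2\sum_z\cot\pi z=2q\cot\frac\pi6 .
\end{align*}
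Here we used that $\CC$ has residue $w(z)/\pi$ at $z$.
\hfill$\rhd$

\medskip

The functions $S^2w$ and $S^2\tilde w$ are $x$-periodic. Hence $R_x\nu$ and $R_x\tilde\nu$ have the weights
$$
w^\ast(y)=x(S^2w)(1-xy),\qquad \tilde w^\ast(y)=x(S^2\tilde w)(1-xy),
$$
on $py\in-\frac16+\Z$ and $py\in\frac16+\Z$ respectively. By \eqref{S-eq},
$$
\tilde w^\ast(y+1/x)=f(y)\tilde w^\ast(y),\qquad w^\ast(y)\,\tilde w^\ast(1/x-y)=x^2 .
$$
So $(R_x\tilde\nu,x^{-2}R_x\nu)$ is a dual pair for $1/x$. By the Claim,
$\langle R_x\nu,R_x\tilde\nu\rangle=\sqrt3\,px^2=-x^3\langle\nu,\tilde\nu\rangle$. Now apply Proposition \ref{cocycle}.
\end{proof}

Up to normalization, $W_{12}$ is the Andersen--Kashaev invariant of the knot \cite{AK}. We need to know that it never vanishes.

\begin{lem}\label{sign}
$W_{12}(x)<0$ for all $x>0$.
\end{lem}

\begin{proof}
Let $G$ be the primitive of $e^{2\ell}$ with $G(0)=0$. By symmetry, $W_{12}(x)=-2xL$, where $L$ is the limit of $\Im G(x/2+\tau+i\tau)$ as $\tau\to+\infty$. We compute $L$ along a curve on which $\ell$ is real.

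By \eqref{kappa}, $\ell'<0$ on the imaginary axis. So $\Im\ell(i\tau)<0$ for $\tau>0$. In the open first quadrant, every term of the series for $\ell'$ has positive imaginary part. Thus $\Im\ell(\sigma+i\tau)$ has positive derivative in $\sigma>0$. It tends to $+\infty$ with $\sigma$, because the term $\omega$ contributes $\pi-2\arctan(\tau/\omega)$ to its total increase. Hence it has a unique zero $\sigma(\tau)>0$, which is smooth in $\tau$. Along $\zeta(\tau):=\sigma(\tau)+i\tau$,
$$
\frac d{d\tau}\Im G(\zeta(\tau))=e^{2\ell(\zeta(\tau))}>0 .
$$

Choose $\sigma_1\in(0,\frac{1+x}2)$ with $\ell'(\sigma_1)>0$. For small $\tau$ we have $\sigma(\tau)<\sigma_1$, so $\Im G(\zeta(\tau))\to0$ as $\tau\to0$. For large $\tau$, \eqref{S-asym} gives $|\sigma(\tau)-\tau|<1$, and then $\Im G(\zeta(\tau))\to L$. Therefore $L>0$.
\end{proof}

Traces of such cocycles at real quadratic points are studied by Garoufalidis, Radchenko and Wheeler \cite{GRW}. We need only one elementary instance, which we verify directly.

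\begin{lem}\label{trace}
The trace of $W^\circ(\varphi)$ is $\varphi$. Its only positive eigenvalue is $\Lambda$.
\end{lem}

\begin{proof}
Let $y:=(1-z)/\varphi$ and $\gamma(z):=\cot\pi(z-y)=\cot\pi\varphi(z-1)$. The function $\gamma$ has period $1/\varphi=\varphi-1$. By \eqref{S-eq}, $f(z)S(z+\varphi)^2=S(z)^2$ and $f(y)S(z+\varphi)^2=S(z+1/\varphi)^2$. So by \eqref{trig},
\begin{align*}
W_{11}(\varphi)+W_{22}(\varphi)&=\frac{i\varphi}2\int_\Gamma S(z+\varphi)^2(f(z)-f(y))\gamma(z)\,dz\\
&=\frac{i\varphi}2\Big(\int_\Gamma-\int_{\Gamma+1/\varphi}\Big)S(z)^2\gamma(z)\,dz .
\end{align*}
The only pole between the two contours is $z=1$, with residue $S(1)^2/(\pi\varphi)=1/\pi$. So the trace is $\varphi$. By Lemma \ref{det}, the characteristic polynomial is $\lambda^2-\varphi\lambda-\varphi^3$.
\end{proof}

\subsection{Size of the entries}

\begin{lem}\label{size}
(i) For real $X\ge1/4$, the last two columns of $W(X)$ are $O(X)$, and $\|W(X)\|\le Cb(X)$.

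(ii) For real $X\ge1$ and complex $Y$ with $|Y-X|\le cX^{-3}$,
$$
\|W(Y)-W(X)\|\le CX^3|Y-X|\,b(X).
$$
\end{lem}

\begin{proof}
(i) By continuity we may assume that $X\ge4$ is rational. For $l=2,3$, \eqref{S-asym} allows us to replace $\Gamma$ by the line $z=1/2+i\tau$. There $|k_l|\le1$ and $|g_j(\frac{1-z}X)|\le e^{\pi|\tau|/2}$, while \eqref{S-eq} gives
$$
|S(X+1/2+i\tau)|^2=\frac{S(X+1/2+i\tau)}{S(1/2+i\tau)}=\frac1{2\cosh\pi\tau}.
$$
So the last two columns are $O(X)$. The bound for the first one now follows from \eqref{Wv} and \eqref{size-h}.

(ii) Consider $W/b(X)$ on the disc of radius $1/50$ around $X$. It is bounded by $\exp(CX^3)$ on the disc (Lemma \ref{crude}), and by $C$ on the real diameter. In each half-disc, the harmonic measure of the arc at the point $Y$ is $O(|Y-X|)$. By the two-constants theorem, $\|W(Y)\|\le Cb(X)$ for $|Y-X|\le2cX^{-3}$. Cauchy's estimate finishes the proof.
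\end{proof}

\section{Pointwise regularity of Zagier's function}\label{sec-proof}

By \eqref{Wv},
\begin{equation}\label{h-m}
e^{-h(x)}=W_{11}(x)+W_{12}(x)m(x)+W_{13}(x)\eta(x).
\end{equation}
So it suffices to study the periodic function $v$. We first approximate it by holomorphic functions. Then we treat the rationals, and after them the irrationals.

\subsection{Holomorphic approximation}

Let $\VV(t)$ be the fiber over $t\in\R$ of the closure of the graph of $v|_\Q$. Call a vector {\it flat} if its third coordinate is $0$. Since $\eta(p/q)\le q^{-2}$, every $\VV(t)$ contains a flat vector. For irrational $t$ it contains only flat vectors.

We use the notation of Sect. \ref{sec-gibbs}, abbreviate $\Delta:=\Delta(r)$, and put
$$
\WW(t):=W(X_0)W(X_1)\cdots W(X_{n-1}).
$$
Let $t\in(-1/2,2)$ and $v_n\in\VV(t)$. Passing to the limit in \eqref{Wv} and \eqref{size-h}, we obtain vectors $v_j\in\VV(x_j)$ and numbers $\rho_j\sim b(X_j)$ with
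$$
W(X_j)v_{j+1}=\rho_jv_j\qquad(0\le j<n).
$$
By compactness, every $v_0\in\VV(x(t))$ arises in this way.

For $0\le j<k\le n$ let $r'=p'/q':=[0;a_{j+1},\cdots,a_k]$. Theorem \ref{gibbs} and \eqref{x-t} give
\begin{equation}\label{blocks}
\rho_j\cdots\rho_{k-1}\approx J(r')\ge q'^{\,2},\qquad X_j\cdots X_{k-1}\sim q'\ge2^{(k-j-1)/2}.
\end{equation}

\begin{lem}\label{product}
(i) For $t\in(-1/2,2)$, all $2\times2$ minors of $\WW(t)$ have modulus at most $A^Cq_n^{3/2}J(r)$.

(ii) $\|\WW(t)\|\le A^CJ(r)$ for all complex $t$ within distance $A^{-C}$ of $[0,1]$.
\end{lem}

\begin{proof}
Let $t\in(-1/2,2)$ and take $v_n$ flat. Then all $v_j$ are flat. The bases $(v_j,e_2,e_3)$ differ from the standard one by uniformly bounded matrices with bounded inverses. In these bases $W(X_j)$ is upper triangular. By Lemma \ref{det}, its diagonal is $(\rho_j,-X_j^3/\rho_j,1)$. Consider
$$
B_j:=\rho_j^{-1}W(X_j),\qquad D_j:=X_j^{-3/2}\rho_j^{-1}\textstyle\bigwedge^2W(X_j).
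$$
Both are uniformly bounded, by Lemma \ref{size} (i). They are triangular, and the moduli of their diagonal entries are
$$
(1,\ X_j^3\rho_j^{-2},\ \rho_j^{-1})\qquad\text{and}\qquad(X_j^{3/2}\rho_j^{-1},\ X_j^{-3/2},\ X_j^{3/2}\rho_j^{-2}).
$$
Apart from the entry $1$, the product of each of them over $l$ consecutive indices is at most $A^C2^{-l/4}$, by \eqref{blocks}.

An entry of a product of triangular $3\times3$ matrices is a sum of monomials, each containing at most two off-diagonal factors. Summing the geometric series over the positions of these factors, we get
$$
\|B_j\cdots B_{k-1}\|\le A^C,\qquad\|D_j\cdots D_{k-1}\|\le A^C\qquad(0\le j<k\le n).
$$
The second bound and \eqref{blocks} prove (i).

For (ii), let $t\in[0,1]$, and let $t'$ be complex with $|t'-t|\le A^{-C_1}$, where $C_1$ is large. By \eqref{x-t}, $|X_j(t')-X_j(t)|\le C2^{j-n}|t'-t|$. By Lemma \ref{size} (ii),
$$
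\rho_j^{-1}W(X_j(t'))=B_j+E_j,\qquad \|E_j\|\le C2^{j-n}A^{3-C_1}.
$$
Expanding the product, we find
$$
\|(B_0+E_0)\cdots(B_{n-1}+E_{n-1})\|\le A^C\prod_j(1+A^C\|E_j\|)\le2A^C .
$$
Since $\rho_0\cdots\rho_{n-1}\approx J(r)$, this proves (ii).
\end{proof}

\begin{prop}\label{model}
There is an absolute constant $K\ge1$ with the following property. Let $t_0\in[0,1]$ and $(1,\xi_0,0)^t\in\VV(t_0)$. On the polydisc $|t-t_0|,|\xi-\xi_0|<A^{-K}$ there is a holomorphic function $\Phi$ with $|\Phi|\le2$, such that the following holds. If $(t,\xi)$ lies in the polydisc, $t$ is real, $v_n=(1,m,\eta)^t\in\VV(t)$, and $v_0=(1,m',\eta')^t$, then
\begin{equation}\label{approx}
|m'-\Phi(t,\xi)|+\eta'\le A^K\big(\Delta\,|m-\xi|+\Delta^{1/2}\eta\big).
\end{equation}
\end{prop}

\begin{proof}
Write $\WW(t)(1,\xi,0)^t=(y_1,y_2,0)^t$ and put $\Phi:=y_2/y_1$. At $(t_0,\xi_0)$ we have $|y_2|\le y_1\approx J(r)$. By Lemma \ref{product} (ii) and Cauchy's estimate, if $K$ is large, then $y_1$ and $y_2$ vary on the polydisc by at most $y_1(t_0,\xi_0)/4$. Hence $|\Phi|\le2$ and $|y_1|\approx J(r)$ there.

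Write $\WW(t)v_n=\rho v_0$, so that $\rho\approx J(r)$. By Lemma \ref{det} and \eqref{x-t},
$$
\rho y_1(m'-\Phi)=(-1)^n(q_n+tq_{n-1})^3(m-\xi)+\eta\,(y_1\WW_{23}-y_2\WW_{13}).
$$
The last bracket is a combination of two minors of $\WW(t)$, with coefficients $1$ and $\xi$. Divide by $\rho y_1$ and apply Lemma \ref{product} (i). Finally, $\eta'=\eta/\rho\le A^C\Delta^{1/2}\eta$.
\end{proof}

For an irrational $\alpha=[0;a_1,a_2,\cdots]$ we write $r_n$, $A_n$, $\Delta_n$ for the objects attached to $a_1,\cdots,a_n$, and $\alpha_n:=[0;a_{n+1},a_{n+2},\cdots]$. By Lemma \ref{harmless},
\begin{equation}\label{negligible}
\Delta_n\to0\qquad\text{and}\qquad\log A_n=o(|\log\Delta_n|).
\end{equation}

\begin{lem}\label{extension}
For irrational $\alpha$, the set $\VV(\alpha)$ is a single vector $v(\alpha)$.
\end{lem}

\begin{proof}
Apply \eqref{approx} with $t=t_0=\alpha_n$ and $\xi=\xi_0$. The diameter of $\VV(\alpha)$ is at most $4A_n^K\Delta_n$, which tends to $0$.
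\end{proof}

By \eqref{h-m} and Lemma \ref{reciprocity} (iii), the limit $h(\alpha)$ therefore exists. Proposition \ref{zero}, \eqref{Wv} and \eqref{h-m} extend to all real $x>0$, with $\eta=0$ at irrationals.

\subsection{The jumps at rationals}\ 

\smallskip

\noindent{\bf Proof of Theorem \ref{rational}.}\
Part (ii) is contained in Proposition \ref{zero}.

For (i), we first study $v$ near $r$. By periodicity, assume $r=[0;a_1,\cdots,a_n]$. For small $t$ we have $v(x(t))=\rho(t)^{-1}\WW(t)v(t)$, where $\rho(t)\approx J(r)$ is the first coordinate of $\WW(t)v(t)$. By Proposition \ref{zero} and parity, $v(t)$ has expansions to all orders as $t\to0\pm$, with $v(0\pm)=(1,\mp\sqrt3/2,0)^t$. As $\WW$ is analytic, $v$ has expansions to all orders on both sides of $r$. By \eqref{h-m}, so does $h$.

The map $t\mapsto x(t)$ preserves orientation if and only if $n$ is even. So Lemma \ref{det} gives
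$$
m(r+)-m(r-)=-\frac{\sqrt3\,q_n^3}{\rho(0+)\rho(0-)}.
$$
This is negative, with modulus $\approx\Delta(r)$, and $\eta(r\pm)=0$. For every rational $r>0$ we now have, by \eqref{h-m} and Lemma \ref{sign},
$$
e^{-h(r+)}-e^{-h(r-)}=W_{12}(r)\big(m(r+)-m(r-)\big)>0 .
$$
Since $h$ and $\log|W_{12}|$ are locally bounded, the theorem follows.
\hfill$\Box$

\subsection{The H\"older exponent at irrationals}

The upper bound is the usual argument for functions with dense jumps, see \cite{Ja}. The lower bound comes from Proposition \ref{model}.

\medskip

\noindent{\bf Proof of Theorem \ref{main} (i).}\
Suppose that \eqref{def-hol} holds for irrational $x$. Then the jump of $h$ at $p_n/q_n$ is $O(|\alpha-p_n/q_n|^s)=O((q_nq_{n+1})^{-s})$. By Theorem \ref{rational} and \eqref{negligible}, this jump equals $\Delta_n^{1+o(1)}$. Hence $\Hol(\alpha)\le\Hol^\ast(\alpha)\le H(\alpha)$.

For the lower bounds we work with $v$, so we may assume $\alpha\in(0,1)$. Fix $0<s<H(\alpha)$. Then $\Delta_n\le(q_nq_{n+1})^{-s}$ for large $n$. Fix also a small $\epsilon>0$ and an integer $d\ge\max\{2K,s/\epsilon\}$. In the rest of this proof, constants may depend on $s,\epsilon,d$.

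\medskip

\noindent{\bf Claim:} For all small $R>0$ there is a holomorphic function $F$ on the disc $D:=\{|x-\alpha|<R^{1+2K\epsilon}\}$, with $|F|\le2$, such that for real $x\in D$,
$$
|m(x)-F(x)|+\eta(x)\le
\begin{cases}
CR^{(1-\epsilon)s-K\epsilon},&x\notin\Q,\\
CR^{(1-\epsilon)s/2-K\epsilon},&x\in\Q.
\end{cases}
$$

\noindent$\lhd$ Let $n\ge0$ be the least integer such that $a_{n+1}>R^{-\epsilon}$ or $q_{n+1}^2>1/R$. Then $n\to\infty$ as $R\to0$. For small $R$ we have $A_n\le2R^{-\epsilon}$ and $q_n^2\le1/R$.

Let $t=t(x)$ be the inverse of the M\"obius map \eqref{x-t}, so that $t(\alpha)=\alpha_n$. On $D$,
$$
|t-\alpha_n|\le8q_n^2|x-\alpha|\le8R^{2K\epsilon}<A_n^{-K}.
$$
Take $\Phi$ from Proposition \ref{model}, with $t_0=\alpha_n$ and $\xi_0=m(\alpha_n)$.

Assume first that $2q_nq_{n+1}\ge R^{\epsilon-1}$. Then $\Delta_n\le CR^{(1-\epsilon)s}$, and by \eqref{approx} we can take $F(x):=\Phi(t(x),\xi_0)$.

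Assume now that $2q_nq_{n+1}<R^{\epsilon-1}$. Then $a_{n+1}>R^{-\epsilon}$, since otherwise $1/R<q_{n+1}^2\le2a_{n+1}q_nq_{n+1}<1/R$. Moreover $|\alpha-r_n|>1/(2q_nq_{n+1})>R$, so $r_n\notin D$. Hence $0<t<2R^\epsilon$ for real $x\in D$. Let $\xi(t):=\sum_{k<d}m_kt^k$. By Proposition \ref{zero},
$$
|m(t)-\xi(t)|+\eta(t)\le CR^{\epsilon d}\le CR^s\qquad(x\in D\cap\R).
$$
In particular, on all of $D$ we have $|\xi(t)-\xi_0|\le CR^{2K\epsilon}<A_n^{-K}$. By \eqref{approx} and $\Delta_n\le1$, we can take $F(x):=\Phi(t(x),\xi(t(x)))$.
\hfill$\rhd$

\medskip

Put $\varrho:=R^{1+(2K+1)\epsilon}$. For $|x-\alpha|<\varrho$, the function $F$ differs from its Taylor polynomial of degree $d-1$ by $O(R^{\epsilon d})=O(R^s)$.

Let $s'\in(0,s)$ be a non-integer, and choose $\epsilon$ small enough. For every small $\varrho$ we have found a polynomial $T_\varrho$ of degree less than $d$ with
$$
|m(x)-T_\varrho(x)|+\eta(x)\le\varrho^{s'}\qquad(|x-\alpha|<\varrho,\ x\notin\Q).
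$$
If $s'<s/2$, rational $x$ may be included.

We conclude by Campanato's argument. We have $|T_\varrho-T_{\varrho/2}|\le2\varrho^{s'}$ for $|x-\alpha|<\varrho/2$. So the coefficients of $(x-\alpha)^k$ in these two polynomials differ by $O(\varrho^{s'-k})$. Let $\varrho$ run over the negative powers of $2$. For $k<s'$ the coefficients converge, with error $O(\varrho^{s'-k})$. For $k>s'$ they are $O(\varrho^{s'-k})$. The limits for $k<s'$ define a polynomial $T$ with
$$
|m(x)-T(x)|+\eta(x)=O(|x-\alpha|^{s'}).
$$
By \eqref{h-m}, $h$ is an analytic function of $(x,m,\eta)$ near $(\alpha,m(\alpha),0)$. So \eqref{def-hol} holds with exponent $s'$ for irrational $x$, and for all $x$ if $s'<s/2$. Hence $\Hol^\ast(\alpha)\ge H(\alpha)$ and $\Hol(\alpha)\ge H(\alpha)/2$.
\hfill$\Box$

\subsection{Points of differentiability and of non-differentiability}

The function $H$ is $1$-periodic, so we only consider $\alpha\in(0,1)$.

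\medskip

\noindent{\bf Proof of Theorem \ref{main} (ii).}\
Let $\Hol(\alpha)\le s$. Then $H(\alpha)\le2s$. By Lemma \ref{harmless},
$$
a_1+\cdots+a_n\le C_s\log q_{n+1}\quad\text{ for infinitely many }n.
$$
By the Jarn\'{\i}k--Besicovitch theorem \cite[Chapter 10]{Fa}, the numbers with $q_{n+1}>q_n^2$ infinitely often form a set of dimension at most $2/3$. For the other $\alpha$ we have $\log q_{n+1}\le2\sum_{j\le n}\log(1+a_j)$ for large $n$. So there is an integer $B=B(s)$ such that
\begin{equation}\label{digit-sum}
a_1+\cdots+a_n\le Bn
\end{equation}
for infinitely many $n$.

At most $2^{Bn}$ continued fraction cylinders $I$ of order $n$ satisfy \eqref{digit-sum}. Inside any cylinder, the next digit equals $a$ on a proportion at least $1/(3a^2)$ of its length \cite{Kh}. So the conditional mean of $e^{-\tau a_{j+1}}$, given $a_1,\cdots,a_j$, is at most
$$
1-\sum_{a\ge1}\frac{1-e^{-\tau a}}{3a^2}\le e^{-2\tau B},
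$$
provided that $\tau>0$ is small. By Markov's inequality, our cylinders have total length at most $e^{-\tau Bn}$. By H\"older's inequality,
$$
\sum_I|I|^{1-\epsilon}\le2^{\epsilon Bn}e^{-(1-\epsilon)\tau Bn}.
$$
This is summable in $n$ when $\epsilon>0$ is small. Hence $\{\Hol\le s\}$ has dimension at most $\max\{2/3,1-\epsilon\}$. The union of these sets over $s\in\N$ is Lebesgue null.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main} (iii).}\
The set in question contains $\{H<1\}$ and is contained in $\{\Hol\le1\}$. So its dimension is less than $1$, by (ii).

For $k\ge3$, let $O_k$ be the union of the intervals $|x-r|<\Delta(r)^k$ over the rationals $r=p/q$ with $q>k$. It is open and dense. Let $\alpha$ be an irrational in such an interval. Since $\Delta(r)\le1/q$, the fraction $r$ is a convergent $p_n/q_n$ of $\alpha$, and $2q_nq_{n+1}>\Delta_n^{-k}$. Hence $H=0$ at the irrationals of the residual set $\bigcap_kO_k$.

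We turn to the golden ratio. Since $v(\varphi)=v(1/\varphi)$ is flat, \eqref{Wv} shows that $e^{h(1/\varphi)}=e^{-h(\varphi)}$ is a positive eigenvalue of $W^\circ(\varphi)$. By Lemma \ref{trace} it equals $\Lambda$. Apply \eqref{blocks} with all $a_j=1$ and $t=1/\varphi$. We obtain $J(p_n/q_n)\sim\Lambda^n$ for the convergents of $1/\varphi$. Since $q_n\sim\varphi^n$,
$$
H(1/\varphi)=\frac{2\log\Lambda-3\log\varphi}{2\log\varphi}=0.797\ldots<1 .
$$

It remains to show that the dimension is positive. As in \cite{Q}, we concatenate blocks of digits. Fix $L$, and consider all $\alpha$ whose expansion is a concatenation of the two words $1^L$ and $1^{L-1}2$. They form the attractor of two M\"obius contractions satisfying the open set condition, so this set has positive Hausdorff dimension.

Both words represent convergents of $1/\varphi$, at which $J\le C\Lambda^L$. Applying Theorem \ref{gibbs} once for each word, with $A\le4$, we get $J(r_{kL})\le(C\Lambda^L)^k$, where $C$ is absolute. Also $q_{kL}\ge\varphi^{kL-1}$. Therefore
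$$
H(\alpha)\le\liminf_{k\to\infty}\frac{\log J(r_{kL})}{\log q_{kL}}-\frac32\le H(1/\varphi)+\frac CL ,
$$
which is less than $1$ when $L$ is large.
\hfill$\Box$

\end{document}
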